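\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\zz}{\mathfrak z}
\newenvironment{psmallmatrix}
  {\left(\begin{smallmatrix}}
  {\end{smallmatrix}\right)}

\begin{document}

\title[Weak Jacobi forms of rank two]{A short proof of the structure theorem for weak Jacobi forms of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F50}
\keywords{Weak Jacobi forms, binary lattices, Weierstrass functions}

\begin{abstract}
We give a short proof of the theorem of Wang and Williams on generators of the ring of weak Jacobi forms of rank two, using only classical facts about elliptic functions. The same induction yields their dimension formula.
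\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the structure theorem of Wang and Williams \cite{WW} for the graded ring
$$\mathcal{J} := \bigoplus_{a,b,c \ge 0} J(a,b,c), \qquad J(a,b,c) := \bigoplus_{k \in \ZZ} J^w_{k, \begin{psmallmatrix} a+b & b \\ b & c+b \end{psmallmatrix}}.$$
Here $J^w_{k,M}$ consists of the weak Jacobi forms $\varphi(\tau,z,w)$ of weight $k$ for the lattice $\ZZ^2$ with Gram matrix $M$, which may be odd or degenerate. We regard $\mathcal{J}$ as an algebra over the ring $M_* = \CC[E_4,E_6]$ of modular forms, and we write $\mathcal{J}_0$ for the subring in which $k,a,b,c$ are all even. The standard rank one forms $\phi_{k,m}$ are recalled in \S\ref{sec:pre}. We prove the following three theorems of \cite{WW}.

\begin{theorem}\label{th:main1}
The ring $\mathcal{J}$ is finitely generated. More precisely:
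\begin{itemize}
\item[(i)] Every element of $\mathcal{J}_0$ is a polynomial over $M_*$ in the forms $\phi_{-2,1}$, $\phi_{0,1}$, $\phi_{-1,2}$ evaluated at $z$, $w$ and $z+w$.
\item[(ii)] The $M_*$-algebra $\mathcal{J}$ is generated by the nine forms obtained by evaluating $\phi_{-1,1/2}$, $\phi_{0,1}$, $\phi_{0,3/2}$ at $z$, $w$ and $z+w$, together with eight forms of rank two whose indices have discriminant $3$, $5$ or $8$.
\end{itemize}
\end{theorem}

It follows that $\bigoplus_{n \ge 0} J^w_{*,L(n)}$ is finitely generated for each positive-definite integral lattice $L$ of rank two (Corollary \ref{cor:ring}).

\begin{theorem}\label{th:main2}
Every form in $J(a,b,c)$ is a rational function of the derivatives $\vartheta^{(k)}(\tau,\xi)$ of the Jacobi theta function, where $0 \le k \le 3$ and $\xi \in \{0,z,w,z+w\}$.
\end{theorem}

The bound obtained in \cite{WW} is $k \le 5$.

\begin{theorem}\label{th:main3}
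Put $s = t^{-1}$. Let $Q_n = 1 + s + \dots + s^{n-1}$ for $n \ge 1$, let $Q_0 = Q_{-1} = 0$, and let $P_n = s^n + Q_{n-1}$. The $M_*$-module $J(a,b,c)$ has a finite homogeneous basis, whose weights $k_j$ satisfy
\begin{align*}
\sum_j t^{k_j} &= P_aP_bP_c + Q_aQ_bQ_c + (2s-1)Q_{a-1}Q_{b-1}Q_{c-1} \\
&\quad - s\big(Q_aQ_{b-1}Q_{c-1} + Q_{a-1}Q_bQ_{c-1} + Q_{a-1}Q_{b-1}Q_c\big) + \delta_{abc \ne 0}\, s^{a+b+c-1}.
\end{align*}
\end{theorem}

The rank one case is due to Eichler--Zagier \cite{EZ} and, for half-integral index, to Gritsenko \cite{G}. In rank two, Wang and Williams restrict a form to a line, lift the restriction, subtract, and divide by a theta function. We take this strategy from them, along with the symmetry in $a,b,c$ and the weights and indices of the generators. Their induction starts from a tensor product theorem for orthogonal sums of lattices. Its step is divided into twelve cases according to parities and the shape of the Gram matrix \cite[Lemmas 6.2--6.5]{WW}, and it uses generators with prescribed restrictions, which are built from Serre derivatives and checked on Fourier expansions. We know of no other proof.

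Two observations remove most of this work. The first is that the restrictions of the weight zero generators need not be known. \emph{Any} forms of weight zero that do not vanish at the origin give rise to a basis in rank one, and this property is preserved by products and by restriction. The second is that one should always lower an entry of $(a,b,c)$ that is at least $2$. A single formula then lifts the whole rank one basis, whatever the parities (Proposition \ref{prop:step}). We do not need the tensor product theorem, Serre derivatives, Fourier coefficients, or prior knowledge that the modules are free, and no result of \cite{WW} enters the proofs.

Our generators are written in terms of Weierstrass functions. This is a familiar point of view in rank one (see \cite{T, BM}), and Bertola \cite{B} used it to construct Wirthm\"uller's generators \cite{W} for the root systems $A_n$. In particular, the two forms of discriminant $3$ below are well known.

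The note is organized as follows. In \S\ref{sec:pre} we treat rank one, in \S\ref{sec:matrix} we set up the restriction map, and in \S\ref{sec:construction} we write down the generators. Theorem \ref{th:main1}(i) is proved in \S\ref{sec:even}. Theorems \ref{th:main1}(ii) and \ref{th:main2} are proved in \S\ref{sec:general}, which is independent of \S\ref{sec:even}. Theorem \ref{th:main3} is deduced in \S\ref{sec:weight}.

\section{Preliminaries}\label{sec:pre}

Let $L$ be a lattice with an integral positive semidefinite bilinear form $\langle -,- \rangle$. A \emph{weak Jacobi form} of weight $k \in \ZZ$ and index $L$ is a holomorphic function $f$ on $\HH \times (L \otimes \CC)$ such that
\begin{align*}
f\Big(\frac{\alpha\tau+\beta}{\gamma\tau+\delta}, \frac{\zz}{\gamma\tau+\delta}\Big) &= (\gamma\tau+\delta)^k \exp\Big(\frac{\pi i \gamma \langle \zz,\zz\rangle}{\gamma\tau+\delta}\Big) f(\tau,\zz), \\
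f(\tau,\zz+\lambda\tau+\mu) &= (-1)^{\langle\lambda,\lambda\rangle+\langle\mu,\mu\rangle} \exp\big(-\pi i \tau\langle\lambda,\lambda\rangle - 2\pi i\langle\lambda,\zz\rangle\big) f(\tau,\zz)
\end{align*}
for $\begin{psmallmatrix}\alpha&\beta\\ \gamma&\delta\end{psmallmatrix} \in \mathrm{SL}_2(\ZZ)$ and $\lambda,\mu \in L$, and whose Laurent expansion in $q = e^{2\pi i\tau}$ has no negative powers. The coefficients of this expansion are entire functions of $\zz$. So the last condition holds as soon as
\begin{equation}\label{eq:weak}
f(\tau,\zz) \text{ is bounded as } q \to 0 \text{ for each } \zz \text{ in a dense set.}
\end{equation}
We often omit $\tau$ from the notation, and primes denote derivatives in the elliptic variable. We write $J(n)$ for the $M_*$-module of weak Jacobi forms of all weights for the Gram matrix $(n)$. These have index $n/2$ in the convention of \cite{EZ}.

Put $\Lambda = \ZZ + \ZZ\tau$, $\zeta = e^{2\pi i z}$ and $\vartheta(z) = q^{1/8}\zeta^{1/2}\sum_{n \in \ZZ} q^{n(n+1)/2}(-\zeta)^n$. It is classical that
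$$\theta(z) := \frac{\vartheta(z)}{\vartheta'(0)} = \frac{\sin \pi z}{\pi} \prod_{n \ge 1} \frac{(1-q^n\zeta)(1-q^n\zeta^{-1})}{(1-q^n)^2} = z + O(z^3)$$
is a form of weight $-1$ in $J(1)$. It is odd, and its zeros are the points of $\Lambda$, all simple. The Weierstrass function
\begin{equation}\label{eq:wp}
\wp(z) = -(\theta'/\theta)'(z) + \theta'''(0)/3 = z^{-2} + O(z^2)
\end{equation}
and its derivative $\wp'$ transform with index zero and weights $2$ and $3$. By the product formula, $\theta^{\pm 1}$, $\theta'$, $\wp$ and $\wp'$ are bounded as $q \to 0$ for each $z \notin \ZZ$. Hence multiplication by these functions preserves \eqref{eq:weak}, and so all the holomorphic products and quotients formed below are weak.

Call a weak Jacobi form \emph{normalized} if it has weight $0$ and takes the value $1$ at $\zz = 0$. For example,
$$X := \theta^2\wp \in J(2) \qquad \text{and} \qquad Y := -\tfrac12\theta^3\wp' \in J(3)$$
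are normalized. Therefore $J(e)$ contains a normalized form for every $e \ne 1$, namely
\begin{equation}\label{eq:standard}
X^{e/2} \quad (e \text{ even}), \qquad X^{(e-3)/2}\,Y \quad (e \ge 3 \text{ odd}).
\end{equation}
Up to nonzero constant factors, $\theta$, $X$, $Y$, $\theta^2$ and $Z := \theta Y$ are the forms usually denoted $\phi_{-1,1/2}$, $\phi_{0,1}$, $\phi_{0,3/2}$, $\phi_{-2,1}$ and $\phi_{-1,2}$. We need the rank one structure theorem in the following form.

\begin{proposition}\label{prop:rankone}
Let $n \ge 0$. For each $e$ with $0 \le e \le n$ and $e \ne 1$, let $\psi_e \in J(e)$ be any normalized form. Then the forms $\theta^{n-e}\psi_e$ are an $M_*$-basis of $J(n)$.
\end{proposition}

\begin{proof}
Let $f \in J(n)$. If $n \le 1$, then $f/\theta^n$ is an elliptic function with at most one simple pole modulo $\Lambda$, so it is independent of $z$. Thus $J(n) = M_*\theta^n$, and $\psi_0 = 1$. If $n \ge 2$, then $f(0) \in M_*$, and $f - f(0)\psi_n$ vanishes on $\Lambda$ and is therefore divisible by $\theta$. This gives $J(n) = M_*\psi_n \oplus \theta J(n-1)$, and we conclude by induction.
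\end{proof}

\section{Matrix indices and restriction}\label{sec:matrix}

We use the coordinates
$$(z_1,z_2,z_3) = (z,\,-z-w,\,w), \qquad z_1+z_2+z_3 = 0.$$
The Gram matrix $\begin{psmallmatrix} a+b & b \\ b & c+b \end{psmallmatrix}$ then corresponds to $\langle\zz,\zz\rangle = az_1^2 + bz_2^2 + cz_3^2$. We refer to it as the index $(a,b,c)$; its discriminant is $ab+bc+ca$. By reduction of binary quadratic forms, every integral positive semidefinite lattice of rank two has such a Gram matrix with $a,b,c \ge 0$. Permuting $z_1,z_2,z_3$ permutes $a,b,c$.

For a rank one form $f$ we write $f_j = f(z_j)$. For example, $\theta_1$ has index $(1,0,0)$ and $X_2$ has index $(0,2,0)$. Restriction to the line $z_1 = 0$ defines maps
$$\rho : J(a,b,c) \longrightarrow J(b+c), \qquad (\rho\varphi)(z) = \varphi\big|_{(z_1,z_2,z_3) = (0,z,-z)}.$$
They are $M_*$-linear and multiplicative, they preserve weights, and they send normalized forms to normalized forms.

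\begin{lemma}\label{lem:divide}
\leavevmode
\begin{itemize}
\item[(i)] If $a \ge 1$, the kernel of $\rho$ on $J(a,b,c)$ is $\theta_1 J(a-1,b,c)$.
\item[(ii)] If $a,b \le 1$, then $J(a,b,0) = M_*\theta_1^a\theta_2^b$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Clearly $\rho\theta_1 = 0$. If $\rho\varphi = 0$, the second transformation law shows that $\varphi$ vanishes whenever $z_1 \in \Lambda$. So $\varphi/\theta_1$ is holomorphic. It transforms with index $(a-1,b,c)$ and satisfies \eqref{eq:weak}.

(ii) Take $z_1,z_2$ as coordinates. In each of them, $\varphi/(\theta_1^a\theta_2^b)$ is elliptic with at most one simple pole modulo $\Lambda$. So it depends only on $\tau$, and it lies in $M_*$.
\end{proof}

\section{Construction of the generators}\label{sec:construction}

Put
$$x_j = \wp(z_j), \qquad y_j = -\tfrac12\wp'(z_j), \qquad \ell = \frac{\theta'}{\theta}(z_1) + \frac{\theta'}{\theta}(z_2) + \frac{\theta'}{\theta}(z_3).$$
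The function $\theta'/\theta$ differs from the Weierstrass zeta function $\zeta_\Lambda$ by a linear term, which cancels in $\ell$. The addition formula \cite[Chapter XX]{WhW}
$$\zeta_\Lambda(z_1+z_2) - \zeta_\Lambda(z_1) - \zeta_\Lambda(z_2) = \frac12\,\frac{\wp'(z_1)-\wp'(z_2)}{\wp(z_1)-\wp(z_2)}$$
therefore says that $\ell = (y_1-y_2)/(x_1-x_2)$. In particular, $\ell$ transforms with index zero and weight $1$. Since $\ell$ is symmetric in $z_1,z_2,z_3$, it also follows that $y_j - \ell x_j$ does not depend on $j$; this is the collinearity of the three points $(x_j,y_j)$. Define
\begin{align*}
\nu &:= y_1 - \ell x_1 = y_2 - \ell x_2 = y_3 - \ell x_3, \\
u &:= \ell\nu + x_2x_3 = \ell y_3 + (x_2 - \ell^2)x_3, \\
v &:= \ell x_2x_3 + \nu(x_2+x_3) = x_2y_3 + \nu x_3.
\end{align*}
These functions have index zero and weights $3$, $4$, $5$, and they are symmetric in $z_2,z_3$.

\begin{lemma}\label{lem:gens}
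The function $\Phi := \theta_1\theta_2\theta_3\,\ell$ is a weak Jacobi form of weight $-2$ and index $(1,1,1)$, and $\rho\Phi = -\theta^2$. The functions
$$\Psi_{1,1,1} := \theta_1\theta_2\theta_3\,\nu, \qquad \Psi_{2,1,1} := \theta_1^2\theta_2\theta_3\,u, \qquad \Psi_{1,2,2} := -\theta_1\theta_2^2\theta_3^2\,v$$
are normalized weak Jacobi forms of the indices shown in the subscripts.
\end{lemma}

\begin{proof}
We have $\Phi = \theta'(z_1)\theta_2\theta_3 + \theta_1\theta'(z_2)\theta_3 + \theta_1\theta_2\theta'(z_3)$. This is holomorphic, and it restricts to $\theta(z)\theta(-z) = -\theta^2$.

To see that the other three functions are holomorphic, we bound the pole orders of $\nu,u,v$ along the divisors $D_j = \{z_j \in \Lambda\}$, outside of which they have no poles. By periodicity it suffices to look along $z_j = 0$. The function $\ell$ has simple poles along $D_1,D_2,D_3$, while $x_j$ and $y_j$ have poles only along $D_j$. Computing $\nu$ along $D_j$ from an expression that does not involve $x_j,y_j$, we see that its pole orders are at most $(1,1,1)$. Along $z_2 = 0$ we have $\ell = z_2^{-1} + O(1)$ and $x_2 = z_2^{-2} + O(1)$, so $x_2 - \ell^2$ has at most a simple pole there. The second expressions for $u$ and $v$ now bound their pole orders along $(D_1,D_2)$ by $(2,1)$ and $(1,2)$, respectively. By symmetry the bounds along $D_2$ also hold along $D_3$. So the three functions are weak Jacobi forms of weight $0$.

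It remains to evaluate them at the origin. Fix $\zz$ with $z_1z_2z_3 \ne 0$, and for a function $f$ of weight $k$ write $f \sim g$ if $\epsilon^k f(\epsilon\zz) \to g(\zz)$ as $\epsilon \to 0$. Then
$$\theta_j \sim z_j, \qquad x_j \sim z_j^{-2}, \qquad y_j \sim z_j^{-3}, \qquad \ell \sim \frac1{z_1}+\frac1{z_2}+\frac1{z_3} = \frac{z_2z_3 - z_1^2}{z_1z_2z_3}.$$
Using $z_1+z_2+z_3 = 0$ we obtain
\begin{align*}
\nu = y_1 - \ell x_1 &\sim -\frac{1}{z_1^2}\Big(\frac1{z_2}+\frac1{z_3}\Big) = \frac{1}{z_1z_2z_3}, \\
u = \ell\nu + x_2x_3 &\sim \frac{z_2z_3 - z_1^2}{(z_1z_2z_3)^2} + \frac{1}{z_2^2z_3^2} = \frac{1}{z_1^2z_2z_3}, \\
v = x_2y_3 + \nu x_3 &\sim \frac{1}{z_2^2z_3^3} + \frac{1}{z_1z_2z_3^3} = -\frac{1}{z_1z_2^2z_3^2}.
\end{align*}
So all three values are $1$.
\end{proof}

By permuting the variables we obtain a normalized form $\Psi_{a,b,c}$ for each of the seven triples $(a,b,c) \in \{1,2\}^3$ other than $(2,2,2)$. These and $\Phi$ are the eight rank two generators. Two of them have discriminant $3$, three have discriminant $5$, and three have discriminant $8$.

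\section{The even subring}\label{sec:even}

The following theorem contains Theorem \ref{th:main1}(i). The idea of dividing twice by $\theta_1$, and the first form $W$ in the proof, come from \cite[Theorem 5.2]{WW}. The second form $W$ replaces their use of the tensor product theorem.

\begin{theorem}\label{thm:even}
The $M_*$-algebra $\mathcal{J}_0$ is generated by the forms $\theta_j^2$ and $X_j$ for $j = 1,2,3$, together with $Z_1Z_2$, $Z_1Z_3$ and $Z_2Z_3$.
\end{theorem}

\begin{proof}
Let $R \subseteq \mathcal{J}_0$ be the algebra that they generate. Apply Proposition \ref{prop:rankone} with $n$ even and with the forms \eqref{eq:standard}. It shows that a form of even weight in $J(n)$ is a homogeneous polynomial of degree $n/2$ in $\theta^2$ and $X$ over $M_*$. It also shows that a form of odd weight lies in $Z \cdot J(n-4)$, and is zero if $n < 4$. The first statement implies:
\begin{itemize}
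\item[$(*)$] If $a,b,c$ are even, then every form of even weight in $J(b+c)$ is the restriction of a form in $R$ of index $(a,b,c)$.
\end{itemize}
Indeed, in each monomial we evaluate $b/2$ of the factors at $z_2$ and the other $c/2$ at $z_3$, and we multiply by $X_1^{a/2}$.

Let $\varphi \in \mathcal{J}_0$ have index $(a,b,c)$. We prove that $\varphi \in R$ by induction on $a+b+c$. By symmetry we may assume $a \ge b \ge c$, and since $J(0,0,0) = M_*$ we may assume $a \ge 2$. After subtracting an element of $R$ given by $(*)$, we have $\rho\varphi = 0$, so $\varphi/\theta_1 \in J(a-1,b,c)$.

Next we arrange that $\rho(\varphi/\theta_1) = 0$. This form has odd weight. If it is nonzero, then $b+c \ge 4$ and it equals $Zg$ with $g \in J(b+c-4)$ of even weight. Either $b \ge c \ge 2$, or $c = 0$ and $a \ge b \ge 4$. Accordingly, put
$$W = \tfrac12\big(X_2\theta_3^2 - \theta_2^2X_3\big) = \tfrac12\theta_2^2\theta_3^2\big(\wp(z_2) - \wp(z_2+z_1)\big) \qquad \text{or} \qquad W = Z_1Z_2.$$
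Then $W \in R$ has index $(0,2,2)$ or $(4,4,0)$, which is at most $(a,b,c)$ in each entry. In both cases $W/\theta_1 \to Z(z_2)$ as $z_1 \to 0$. By $(*)$ there is a form $G \in R$ such that $\rho G = g$ and $WG$ has index $(a,b,c)$. Replacing $\varphi$ by $\varphi - WG$ gives $\rho(\varphi/\theta_1) = 0$.

Now Lemma \ref{lem:divide}(i) shows that $\varphi/\theta_1^2$ is a form of even weight in $J(a-2,b,c)$. It lies in $R$ by induction, and hence so does $\varphi$.
\end{proof}

\section{The full ring}\label{sec:general}

By a \emph{monomial} we now mean a product of powers of the nine forms $\theta_j, X_j, Y_j$ and the eight rank two generators.

\begin{lemma}\label{lem:normalized}
Unless both $0$ and $1$ occur among $a,b,c$, there is a normalized monomial $\Psi_{a,b,c}$ of index $(a,b,c)$.
\end{lemma}

\begin{proof}
If $1$ does not occur, take a product of three forms \eqref{eq:standard} evaluated at $z_1,z_2,z_3$. If $1$ occurs, then all entries are positive. Subtracting even numbers from them leads to a triple in $\{1,2\}^3$ other than $(2,2,2)$. Multiply the normalized generator of that index by suitable powers of $X_1,X_2,X_3$.
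\end{proof}

\begin{proposition}\label{prop:step}
Suppose that $a \ge 2$ or $(a,b,c) = (1,1,1)$. Then there are monomials $F_e$ of weight $e-b-c$ such that
$$J(a,b,c) = \theta_1 J(a-1,b,c) \oplus \bigoplus_{\substack{0 \le e \le b+c \\ e \ne 1}} M_* F_e.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:divide}(i), it is enough to find monomials $F_e$ of index $(a,b,c)$ whose restrictions are a basis of $J(b+c)$. By Proposition \ref{prop:rankone}, this holds if each $\rho F_e$ is $\pm\theta^{b+c-e}$ times a normalized form.

For the index $(1,1,1)$ take $F_0 = \Phi$ and $F_2 = \Psi_{1,1,1}$. For $a \ge 2$, write $e = b'+c'$ in any way with $0 \le b' \le b$ and $0 \le c' \le c$. Since $a \ge 2$ and $b'+c' \ne 1$, the triple $(a,b',c')$ does not contain both $0$ and $1$. So by Lemma \ref{lem:normalized} we can take
\[ F_e = \theta_2^{\,b-b'}\,\theta_3^{\,c-c'}\,\Psi_{a,b',c'}. \qedhere \]
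\end{proof}

The next theorem contains Theorem \ref{th:main1}(ii).

\begin{theorem}\label{thm:gens}
Every $J(a,b,c)$ has a finite $M_*$-basis of monomials. In particular, $\mathcal{J}$ is generated by $E_4$, $E_6$, the nine forms $\theta_j,X_j,Y_j$ and the eight rank two generators.
\end{theorem}

\begin{proof}
We use induction on $a+b+c$. The set of monomials is stable under permutations of the variables, so we may assume $a \ge b \ge c$. If $a \ge 2$ or $(a,b,c) = (1,1,1)$, apply Proposition \ref{prop:step}. Otherwise $a,b \le 1$ and $c = 0$, and Lemma \ref{lem:divide}(ii) applies.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:step} works for any choice of normalized forms in the seven indices, and with any of the three variables in the role of $z_1$. So Theorem \ref{thm:gens} holds for any such choice. The rank two generators of weight zero in \cite[\S4]{WW} take the values $24$, $12$ and $144$ at the origin. Their generator of weight $-2$ is a multiple of $\Phi$, because $J(1,1,1)$ has the basis $\theta_1\theta_2\theta_3$, $\Phi$, $\Psi_{1,1,1}$. Thus we also recover the particular system of generators in \cite[Theorem 6.6]{WW}.
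\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Let $K$ be the field generated over $\CC$ by the functions $\vartheta^{(k)}(\tau,\xi)$ in the statement. By \eqref{eq:wp} and the oddness of $\vartheta$, it contains $\theta_j$, $x_j$, $y_j$ and $\ell$, and hence all monomials. The Weierstrass equations $4y_j^2 = 4x_j^3 - g_2x_j - g_3$ for $j = 1,2$ form a nonsingular linear system for $g_2,g_3$ over $K$. As $g_2,g_3$ are nonzero constant multiples of $E_4,E_6$, we get $M_* \subseteq K$. Now apply Theorem \ref{thm:gens}.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.7]{WW}}]\label{cor:ring}
Let $L$ be a positive-definite integral lattice of rank two, and let $L(n)$ be its rescaling by $n$. Then $\bigoplus_{n \ge 0} J^w_{*,L(n)}$ is a finitely generated $\CC$-algebra.
\end{corollary}

\begin{proof}
Let $L$ correspond to $(a,b,c)$, and let $d_1,\dots,d_{17} \in \NN_0^3$ be the indices of the seventeen generators. The ring is spanned over $M_*$ by the monomials whose exponents $m_j$ satisfy $\sum_j m_jd_j = n(a,b,c)$ for some $n \ge 0$. By Gordan's lemma, the solutions $(m_1,\dots,m_{17},n) \in \NN_0^{18}$ of this homogeneous linear system form a finitely generated monoid.
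\end{proof}

\section{The weights of a basis}\label{sec:weight}

Let $H_{a,b,c} = \sum_j t^{k_j}$, where the $k_j$ are the weights of a homogeneous basis of $J(a,b,c)$. This is the Hilbert series of $J(a,b,c)$ multiplied by $(1-t^4)(1-t^6)$, so it is independent of the basis and symmetric in $a,b,c$. Recall that $s = t^{-1}$. Lemma \ref{lem:divide}(ii) and Proposition \ref{prop:step} give
\begin{gather}
H_{a,b,0} = s^{a+b} \quad (a,b \le 1), \qquad H_{1,1,1} = s^3+s^2+1, \label{eq:initial} \\
H_{a,b,c} - sH_{a-1,b,c} = P_{b+c} \quad (a \ge 2). \label{eq:recursion}
\end{gather}
Together with the symmetry, these equations determine every $H_{a,b,c}$.

\begin{proof}[Proof of Theorem \ref{th:main3}]
A basis exists by Theorem \ref{thm:gens}. Let $\tilde H_{a,b,c}$ be the right-hand side of the claimed formula. It is symmetric and satisfies \eqref{eq:initial}, so we only need to check \eqref{eq:recursion}. For $a \ge 2$ we have
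$$P_a - sP_{a-1} = Q_a - sQ_{a-1} = Q_{a-1} - sQ_{a-2} = 1.$$
The terms involving $\delta$ cancel in the difference, so with $B = Q_{b-1}$ and $C = Q_{c-1}$ we find
$$\tilde H_{a,b,c} - s\tilde H_{a-1,b,c} = P_bP_c + Q_bQ_c + (s-1)BC - s(Q_bC + BQ_c).$$
If $bc = 0$, this is $P_bP_c = P_{b+c}$. Otherwise substitute $P_b = s^b + B$ and $Q_b = 1 + sB$, and likewise for $c$. Since $(1-s)B = 1 - s^{b-1}$, the result is
\[ s^{b+c} + s^bC + s^cB + 1 + s(1-s)BC = s^{b+c} + (1 + sC + s^cB) = P_{b+c}. \qedhere \]
\end{proof}

\end{document}
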